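\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{MaxThm}[equation]{Theorem on the Maximal Function}
\newtheorem{WeakThm}[equation]{Theorem on Weak-Type Inequalities}
\newtheorem{StrongThm}[equation]{Theorem on Strong-Type Inequalities}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Two weight inequalities for maximal singular integrals]{A short proof of the two weight characterization for maximal singular integrals with one doubling measure}
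\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ and $\omega$ be positive Borel measures on $\R^n$ with $\sigma$ doubling, and let $1<p<\infty$. Lacey, Sawyer and Uriarte-Tuero proved that if the maximal function satisfies the two weight inequality and its dual, then a maximal singular integral maps $L^p(\sigma)$ to $L^p(\omega)$ exactly when two testing conditions hold. We give a short proof. A single pointwise estimate reduces the strong-type inequality to the weak-type inequality, applied to the increments of one martingale in each of $2^n$ dyadic grids. For the strongly maximal Hilbert transform, the argument shows that the two testing conditions suffice by themselves for all $p$. The strengthened $A_p$ condition and the Poisson condition in the original characterization can both be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Sawyer \cite{Saw1}, \cite{Saw}, \cite{Saw2} showed that two weight inequalities for the maximal function, and for fractional and Poisson integrals, can be decided by testing on cubes. Lacey, Sawyer and Uriarte-Tuero \cite{LSU} obtained a theorem of this kind for maximal truncations of singular integrals, for all $1<p<\infty$, when the measure on the domain side is doubling. Their proof linearizes the operator, splits the resulting sum over Whitney cubes into ten terms, and closes with several counting arguments.

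We give a proof with no linearization, no Whitney decomposition and no counting of cubes. The strong-type argument is Section~\ref{s.strong}, and it rests on the pointwise inequality \eqref{e.key}. The gain is easiest to see for the strongly maximal Hilbert transform $T_\natural$. If $\sigma$ is doubling, we find that $f\mapsto T_\natural(f\sigma)$ is bounded from $L^p(\sigma)$ to $L^p(\omega)$ \emph{if and only if}
\begin{align}
\int_Q T_\natural(\chi_E\sigma)^p\,d\omega&\le C|Q|_\sigma, \label{e.Etest}\\
\int_Q T_\natural(\chi_Qf\sigma)\,d\omega&\le C\|\chi_Qf\|_{L^p(\sigma)}|Q|_\omega^{1/p'}, \label{e.Hdual}
\end{align}
for all intervals $Q$, compact sets $E\subset Q$ and $f\in L^p(\sigma)$. In \cite{LSU} a strengthened $A_p$ condition is assumed as well, and so is a Poisson condition when $p>2$. Whether the latter can be omitted is left open there.

Throughout, $1<p<\infty$, and $\sigma,\omega$ are positive locally finite Borel measures. Cubes are half-open with sides parallel to the axes, and $|Q|_\sigma=\sigma(Q)$. We call $\sigma$ \emph{doubling} if $|3Q|_\sigma\le\gamma|Q|_\sigma$ for all cubes. Put $\M\nu(x)=\sup_{Q\ni x}|Q|^{-1}\int_Qd|\nu|$, and write
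\begin{gather*}
\mathfrak M=\|\M(\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(\omega)},\qquad
\mathfrak M_*=\|\M(\cdot\,\omega)\|_{L^{p'}(\omega)\to L^{p'}(\sigma)},\\
\mathfrak A=\|\M(\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p,\infty}(\omega)}\le\mathfrak M .
\end{gather*}
We use the following result of Sawyer \cite{Saw1}; see Remark~\ref{r.sawyer} for the short proof.

\begin{MaxThm}\label{t.max}
If $\int_Q\M(\chi_Q\sigma)^p\,d\omega\le C|Q|_\sigma$ for all cubes $Q$, then $\mathfrak M<\infty$.
\end{MaxThm}

\subsection{Two Weight Inequalities for Singular Integrals}

Let $\delta$ be nondecreasing on $[0,1]$ with $\int_0^1\delta(s)\frac{ds}s<\infty$. There is no loss in assuming $\delta(s)\ge s$. Our kernels satisfy
\begin{align}
|K(x,y)|&\le C|x-y|^{-n},\label{e.size}\\
|K(x,y)-K(x',y)|&\le C\delta\Bigl(\frac{|x-x'|}{|x-y|}\Bigr)|x-y|^{-n},\qquad |x-x'|\le\tfrac12|x-y|,\label{e.xsmooth}\\
|K(x,y)-K(x,y')|&\le C\delta\Bigl(\frac{|y-y'|}{|x-y|}\Bigr)|x-y|^{-n},\qquad |y-y'|\le\tfrac12|x-y|.\label{e.ysmooth}
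\end{align}
Fix smooth monotone functions $\zeta,\eta$ on $\R$, with $\zeta=0$ on $(-\infty,\frac12]$, $\zeta=1$ on $[1,\infty)$, $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Set
\begin{gather*}
K_{\varepsilon,R}(x,y)=K(x,y)\,\zeta\Bigl(\frac{|x-y|}\varepsilon\Bigr)\eta\Bigl(\frac{|x-y|}R\Bigr),\\
T_{\varepsilon,R}\nu(x)=\int K_{\varepsilon,R}(x,y)\,d\nu(y),\qquad
T_\flat\nu=\sup_{0<\varepsilon<R}|T_{\varepsilon,R}\nu| .
\end{gather*}
The \emph{strongly maximal} operator $T_\natural$ of \cite{LSU} is defined in the same way, with $\zeta(|x-y|/\varepsilon)$ replaced by the noncentered cutoff
\begin{equation}\label{e.cutoff}
1-\prod_{i=1}^n\Bigl[1-\zeta\Bigl(\frac{x_i-y_i}{\varepsilon_{2i-1}}\Bigr)-\zeta\Bigl(\frac{y_i-x_i}{\varepsilon_{2i}}\Bigr)\Bigr].
\end{equation}
Here the supremum is over $0<\varepsilon_i<R$ with all ratios $\varepsilon_i/\varepsilon_j$ in $[\frac14,4]$.

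For either operator, let $\mathfrak T$ and $\mathfrak T_*$ be the best constants in the forward and dual testing conditions, taken over all cubes $Q$:
\begin{align}
\int_QT_\natural(\chi_Qg\sigma)^p\,d\omega&\le\mathfrak T^p|Q|_\sigma, &&|g|\le1,\label{e.forward}\\
\int_QT_\natural(\chi_Qf\sigma)\,d\omega&\le\mathfrak T_*\|\chi_Qf\|_{L^p(\sigma)}|Q|_\omega^{1/p'}, &&f\in L^p(\sigma).\label{e.dual}
\end{align}
The next two theorems are due to Lacey, Sawyer and Uriarte-Tuero. The first needs neither doubling nor \eqref{e.ysmooth}. We prove it because it is a step toward the second, which is the main theorem.

\begin{WeakThm}\label{t.weak}
Suppose that $\mathfrak A<\infty$. Then $T_\natural(\cdot\,\sigma)$ maps $L^p(\sigma)$ to $L^{p,\infty}(\omega)$ \emph{if and only if} \eqref{e.dual} holds, and its norm is at most $C(\mathfrak A+\mathfrak T_*)$. The same is true of $T_\flat$.
\end{WeakThm}

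\begin{StrongThm}\label{t.strong}
Let $\sigma$ be doubling.
\begin{enumerate}
\item Suppose that $\mathfrak M$ and $\mathfrak M_*$ are finite. Then
\begin{equation}\label{e.strong}
\|T_\natural(f\sigma)\|_{L^p(\omega)}\le C\|f\|_{L^p(\sigma)},\qquad f\in L^p(\sigma),
\end{equation}
\emph{if and only if} \eqref{e.forward} and \eqref{e.dual} hold. The best constant is at most a multiple of $\mathfrak M+\mathfrak M_*+\mathfrak T+\mathfrak T_*$.
\item The same is true of $T_\flat$. Moreover $|T_\natural\nu-T_\flat\nu|\le C\M\nu$.
\item Let $\sigma$ and $\omega$ be absolutely continuous, with $\mathfrak M<\infty$. Let $T$ be a linear operator with kernel $K$ that is bounded on $L^q(dx)$ for some $1<q<\infty$. If \eqref{e.strong} holds for $T_\natural$ or $T_\flat$, then it holds for $T$ whenever $f\sigma$ is bounded with compact support.
\item Let $\omega$ be doubling too, and let $K_1,\dots,K_n$ be kernels with
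\begin{equation}\label{e.cone}
\pm\re K_j(x,y)\ge c|x-y|^{-n}\quad\text{when}\quad\pm(y_j-x_j)\ge\tfrac14|x-y| .
\end{equation}
Then \eqref{e.strong} holds for all the $(T_j)_\natural$ and $(T_j^*)_\natural$ \emph{if and only if} \eqref{e.forward} and \eqref{e.dual} hold for all of them. For the adjoints, $(\sigma,\omega,p)$ is replaced by $(\omega,\sigma,p')$.
\end{enumerate}
\end{StrongThm}

\begin{remark}\label{r.ysmooth}
The kernel hypothesis displayed in the arXiv version of \cite{LSU} lists only \eqref{e.size} and \eqref{e.xsmooth}. Condition \eqref{e.ysmooth} is used there too, in proving that the adjoint of a linearization is H\"older continuous. It has to be counted among the hypotheses: Section~\ref{s.example} shows that the strong-type theorem is false without it.
\end{remark}

For the Hilbert transform no assumption on $\M$ is needed. The following theorem contains the characterization in \cite{LSU}. We write $x_Q$ for the center of $Q$, and $I^{(\ell)}$ for the $\ell$-th ancestor of a dyadic interval $I$.

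\begin{theorem}\label{t.hilbert}
Let $n=1$ and $K(x,y)=1/(x-y)$, and let $\sigma$ be doubling. Then \eqref{e.strong} holds \emph{if and only if} \eqref{e.Etest} and \eqref{e.Hdual} hold. In that case we also have the strengthened $A_p$ condition
\begin{equation}\label{e.tailAp}
\|s_Q\|_{L^p(\omega)}\|s_Q\|_{L^{p'}(\sigma)}\le C|Q|,\qquad s_Q(x)=\frac{|Q|}{|Q|+|x-x_Q|},
\end{equation}
and, for disjoint intervals $I_r$ in any dyadic grid, the Poisson condition
\begin{equation}\label{e.poisson}
\int\Bigl(\sum_r|I_r|_\sigma|I_r|^{p'-1}\sum_{\ell=0}^\infty\frac{2^{-\ell}}{|I_r^{(\ell)}|}\chi_{I_r^{(\ell)}}\Bigr)^pd\omega\le C\sum_r|I_r|_\sigma|I_r|^{p'}.
\end{equation}
In fact, for every $1<p<\infty$, \eqref{e.poisson} follows from the $A_p$ condition $|Q|_\omega|Q|_\sigma^{p-1}\le C|Q|^p$ alone.
\end{theorem}

The closest earlier arguments are \cite{LSU} itself and its dyadic versions in \cite{LSU2} and \cite{HLM}. The doubling case is treated separately in Section~5 of \cite{LSU2}. All three follow the scheme of \cite{Saw2} and work with adjoints of linearizations. For \emph{positive} dyadic operators that scheme has been replaced by the short method of parallel stopping cubes; see \cite{Hy} and \cite{Ha}. For untruncated operators, see \cite{NTV} when $p=2$, and \cite{SaWi} for Riesz transforms with two doubling measures. We know of no other proof of Theorem~\ref{t.strong}.

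Several of our tools are borrowed. The maximum principle, the use of principal cubes, and the idea of comparing nearby level sets come from \cite{Saw2} and \cite{LSU}. So does the treatment of the good function by forward testing and of the tails by $\mathfrak M_*$. The weak-type inequality is already used on the way to the strong-type one in \cite{LSU3}. What we add is the martingale \eqref{e.fk} and the pointwise estimate that it makes possible.

\section{Overview of the Proofs, General Principles}

Let $\Omega_k$ be the set where the maximal singular integral of $f\sigma$ exceeds $2^k$. Let $f_k$ be obtained by averaging $f$ over the largest principal cubes that lie well inside $\Omega_k$. To estimate the operator on $\Omega_k\setminus\Omega_{k+1}$, we write
\[
f=f_{k-1}+(f_{k+1}-f_{k-1})+(f-f_{k+1}).
\]
Near the point in question, the first term is the good function of one principal cube, so forward testing applies. The $p$-th powers of the norms of the second terms are summable in $k$, so the weak-type inequality is enough for them. The third term is a sum of mean zero pieces away from the point, and contributes only Poisson tails.

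Implied constants may depend on $n$, $p$, $\zeta$, $\eta$, and the kernel and doubling constants. By Fatou's lemma, it suffices to prove norm inequalities for bounded $f$ with compact support. The kernels $K_{\varepsilon,R}$ satisfy \eqref{e.size}--\eqref{e.ysmooth} uniformly, because $\delta(s)\ge s$. If $\varepsilon=\max\varepsilon_i$, then \eqref{e.cutoff} equals $\zeta(|x-y|/\varepsilon)$ unless $\varepsilon/8\le|x-y|\le\sqrt n\,\varepsilon$. Hence
\begin{equation}\label{e.compare}
T_\natural\nu\le T_\flat\nu+C\M\nu,\qquad T_\flat\nu\le T_\natural\nu+C\M\nu .
\end{equation}

\subsection{Shifted dyadic grids}

We use the familiar one-third shifts, as in \cite{MTT} and \cite{LSU}:
\[
\D^\alpha=\bigl\{2^j(m+[0,1)^n+(-1)^j\alpha):j\in\mathbb Z,\ m\in\mathbb Z^n\bigr\},\qquad\alpha\in\{-\tfrac13,\tfrac13\}^n .
\]
Each $\D^\alpha$ is a dyadic grid, and every bounded set lies in one of its cubes. In each coordinate, the two possible sets of endpoints at scale $2^j$ are $2^j/3$ apart. Thus every open ball of radius $2^j/6$ lies in a cube of side $2^j$ from one of the grids.

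Say that a cube $Q$ is \emph{deep} in an open set $\Omega$ if $\dist(Q,\Omega^c)\ge\diam Q$. Subcubes of a deep cube are deep.

\subsection{Calder\'on-Zygmund Decompositions}\label{s.cz}

Let $\sigma\ne0$ be doubling, let $f$ be bounded, and let $F_0\in\D^\alpha$. Write $A_Q$ for the $\sigma$-average of $|f|$ over $Q$. The \emph{children} $\C(F)$ of $F\in\D^\alpha$ are the maximal $\D^\alpha$-cubes $B\subset F$ with $A_B>2A_F$. The family $\F$ of \emph{principal cubes} consists of $F_0$ and its descendants. There are finitely many generations, since $f$ is bounded.

The sets $F\setminus\bigcup\C(F)$ are disjoint and have $\sigma$-measure at least $\frac12|F|_\sigma$. On such a set, $A_F$ is at most the dyadic $\sigma$-maximal function of $f$. Therefore
\begin{equation}\label{e.carleson}
\sum_{F\in\F}A_F^p|F|_\sigma\lesssim\|f\|_{L^p(\sigma)}^p .
\end{equation}
The bad and good functions of $F\in\F$ are
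\[
b_F=\Bigl(f-\frac1{|F|_\sigma}\int_Ff\,d\sigma\Bigr)\chi_F,\qquad g_F=f\chi_F-\sum_{B\in\C(F)}b_B .
\]
By doubling and maximality, $A_B\le2\gamma A_F$ for $B\in\C(F)$. By dyadic differentiation, $|f|\le2A_F$ $\sigma$-a.e.\ on the rest of $F$. So
\begin{equation}\label{e.good}
|g_F|\lesssim A_F\chi_F\quad\sigma\text{-a.e.},\qquad A_B\lesssim A_F\quad\text{for }B\in\C(F).
\end{equation}

\begin{remark}\label{r.sawyer}
We need Theorem~\ref{t.max} only for doubling $\sigma$. If $Q\in\D^\alpha$ and $F$ is the smallest principal cube containing $Q$, then $A_Q\le2A_F$. So the maximal function of $f\sigma$ over $\D^\alpha$-subcubes of $F_0$ is at most $2\sup_FA_F\chi_F\M(\chi_F\sigma)$. Apply the hypothesis and \eqref{e.carleson}, let $F_0$ increase to $\R^n$, and sum over $\alpha$.
\end{remark}

\subsection{A Maximum Principle}

Fix a large number $N$ and put
\[
S\nu=\sup_{1/N\le\varepsilon<R\le N}|T_{\varepsilon,R}\nu| .
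\]
If $f$ is bounded with compact support, then $S(f\sigma)$ is bounded, compactly supported and lower semicontinuous. It increases to $T_\flat(f\sigma)$ as $N\to\infty$. No constant below depends on $N$.

\begin{lemma}\label{l.maxprin}
Let $\lambda>0$ and $x\in\Omega=\{S(f\sigma)>\lambda\}$. There are $\alpha$ and a cube $Q\in\D^\alpha$, containing $x$ and deep in $\Omega$, such that
\[
S(f\sigma)(x)\le\lambda+C_0\M(f\sigma)(x)+T_\flat(h\sigma)(x)
\]
for every bounded function $h$ that agrees with $f$ on $Q$.
\end{lemma}

\begin{proof}
Let $z$ be a point of $\Omega^c$ nearest to $x$, and put $r=|x-z|$. Choose $j$ with $r/4<\sqrt n\,2^j\le r/2$, and put $s=2^j/12$. Take $Q$ of side $2^j$ containing the open ball of radius $2s$ about $x$. Then $\diam Q\le r/2$, so $Q$ is deep in $\Omega$. Now let $1/N\le\varepsilon<R\le N$.

If $R\le s$, then $T_{\varepsilon,R}(f\sigma)(x)=T_{\varepsilon,R}(h\sigma)(x)$.

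If $\varepsilon\ge s$, then $|K_{\varepsilon,R}|\lesssim r^{-n}$, and \eqref{e.xsmooth} gives
\begin{multline*}
|T_{\varepsilon,R}(f\sigma)(x)-T_{\varepsilon,R}(f\sigma)(z)|\\
\lesssim r^{-n}\int_{|x-y|\le2r}|f|\,d\sigma+\int_{|x-y|>2r}\delta\Bigl(\frac r{|x-y|}\Bigr)\frac{|f(y)|\,d\sigma(y)}{|x-y|^n}\lesssim\M(f\sigma)(x).
\end{multline*}
Also $|T_{\varepsilon,R}(f\sigma)(z)|\le\lambda$.

If $\varepsilon<s<R$, then $K_{\varepsilon,R}-K_{\varepsilon,s}-K_{s,R}$ is supported where $s/2\le|x-y|\le2s$. It contributes at most $C\M(f\sigma)(x)$, and the two previous cases apply to $K_{\varepsilon,s}$ and $K_{s,R}$.
\end{proof}

\subsection{Poisson tails}

For a cube $B$ put
\[
\mathbf P_B(x)=\delta\Bigl(\frac{\diam B}\rho\Bigr)\rho^{-n},\qquad\rho=\diam B+\dist(x,B).
\]
If $\dist(x,B)\ge\diam B$, then $x$ is at distance at least $\rho/2$ from the center of $B$. Subtracting the value of the kernel at the center and using \eqref{e.ysmooth}, we get for $B\in\F$
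\begin{equation}\label{e.tail}
T_\flat(b_B\sigma)(x)\lesssim A_B|B|_\sigma\mathbf P_B(x),\qquad\dist(x,B)\ge\diam B .
\end{equation}
Consider sums $\PP=\sum_Bc_B|B|_\sigma\mathbf P_B$ over \emph{disjoint} cubes $B$, with $c_B\ge0$. Let $\mathfrak P$ be the least constant such that all these sums satisfy
\begin{align}
\|\PP\|_{L^{p,\infty}(\omega)}^p&\le\mathfrak P^p\sum_Bc_B^p|B|_\sigma,\label{e.P1}\\
\int_Q\PP^p\,d\omega&\le\mathfrak P^p|Q|_\sigma\qquad\text{if all }B\subset Q\text{ and all }c_B\le1 .\label{e.P2}
\end{align}

\begin{lemma}\label{l.P}
We have $\mathfrak P\lesssim\mathfrak M_*$.
\end{lemma}

\begin{proof}
Let $g\ge0$. Splitting $\R^n$ according to the dyadic size of $\rho/\diam B$ gives $\int\mathbf P_Bg\,d\omega\lesssim\sum_{j\ge0}\delta(2^{-j})\inf_B\M(g\omega)$, and the series converges. Hence
\[
\int\PP g\,d\omega\lesssim\int\Bigl(\sum_Bc_B\chi_B\Bigr)\M(g\omega)\,d\sigma\le\mathfrak M_*\Bigl(\sum_Bc_B^p|B|_\sigma\Bigr)^{1/p}\|g\|_{L^{p'}(\omega)} .
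\]
The resulting bound for $\|\PP\|_{L^p(\omega)}$ implies \eqref{e.P1} and \eqref{e.P2}.
\end{proof}

\subsection{Control of Maximal Functions}

The next lemma is needed only for assertion (4) and for the Hilbert transform. As in \cite{LSU}, the idea is to subtract two noncentered truncations.

\begin{lemma}\label{l.dom}
Let $\sigma$ be doubling, and suppose $\re K(x,y)\ge c|x-y|^{-n}$ when $y_1-x_1\ge\frac14|x-y|$. If $T_\natural$ satisfies \eqref{e.forward}, then $\mathfrak M<\infty$.
\end{lemma}

\begin{proof}
Fix a small $\theta>0$. Comparing $y$ with $y+\theta|x-y|e_1$ and using \eqref{e.ysmooth}, we see that $\re K(x,y)\ge\frac c2|x-y|^{-n}$ on the wider cone $y_1-x_1\ge\frac{1-\theta}4|x-y|$.

Given $r>0$, take $R=(1+\frac\theta2)r$ and $\varepsilon_i=r$ for $i\ne2$. Subtract the truncation with $\varepsilon_2=r$ from the one with $\varepsilon_2=(1-\frac\theta2)r$. The difference has kernel $K(x,y)\psi((y-x)/r)$, where $\psi\ge0$ is a fixed continuous function, not identically zero. It vanishes unless $y_1-x_1\ge(1-\frac\theta2)\frac r2$ and $|x-y|\le2R$, so it is supported in the wider cone. Choose a cube $U\subset\{|u|<3\}$ on which $\psi$ is bounded below. Then $T_\natural\nu(x)\gtrsim r^{-n}|x+rU|_\nu$ for all $\nu\ge0$.

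If $x\in Q$ and $r$ is at most the side of $Q$, then $x+rU\subset7Q$. By doubling, $|x+rU|_\sigma\gtrsim|Q'|_\sigma$ for every cube $Q'\ni x$ of side $r$. So $\M(\chi_Q\sigma)\lesssim T_\natural(\chi_{7Q}\sigma)$ on $Q$. Now apply \eqref{e.forward} on $7Q$, doubling, and Theorem~\ref{t.max}.
\end{proof}

\section{The proof of Theorem \ref{t.weak}: Weak-type Inequalities}

Kolmogorov's inequality $\int_Q|u|\,d\omega\le p'\|u\|_{L^{p,\infty}(\omega)}|Q|_\omega^{1/p'}$ gives the necessity of \eqref{e.dual}. It also shows that $\M$ satisfies \eqref{e.dual}, so by \eqref{e.compare} we need only treat $T_\flat$.

Let $f$ be bounded with compact support and $\|f\|_{L^p(\sigma)}=1$. Then $\Lambda=\|S(f\sigma)\|_{L^{p,\infty}(\omega)}$ is finite. Fix $\lambda>0$ and let $\Omega=\{S(f\sigma)>\lambda\}$. Suppose that $S(f\sigma)(x)>3\lambda$ and $C_0\M(f\sigma)(x)\le\lambda$. By Lemma~\ref{l.maxprin}, for some $\alpha$ the point $x$ lies in a maximal $\D^\alpha$-cube $P\subset\Omega$ with $T_\flat(\chi_Pf\sigma)(x)>\lambda$. For each $\alpha$ these maximal cubes are disjoint. So Chebyshev's inequality, \eqref{e.dual} and H\"older's inequality give
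\begin{align*}
\lambda^p|\{S(f\sigma)>3\lambda\}|_\omega&\le(C_0\mathfrak A)^p+\lambda^{p-1}\mathfrak T_*\sum_\alpha\sum_P\|\chi_Pf\|_{L^p(\sigma)}|P|_\omega^{1/p'}\\
&\le(C_0\mathfrak A)^p+2^n\mathfrak T_*(\lambda^p|\Omega|_\omega)^{1/p'}.
\end{align*}
Thus $\Lambda^p\lesssim\mathfrak A^p+\mathfrak T_*\Lambda^{p-1}$, and $\Lambda\lesssim\mathfrak A+\mathfrak T_*$. Let $N\to\infty$.

\section{The proof of Theorem \ref{t.strong}: Strong-type Inequalities}\label{s.strong}

\subsection{The Quantitative Estimate}

For doubling $\sigma$ we will prove
\begin{equation}\label{e.quant}
\|T_\flat(f\sigma)\|_{L^p(\omega)}\lesssim(\mathfrak M+\mathfrak P+\mathfrak T+\mathfrak T_*)\|f\|_{L^p(\sigma)},
\end{equation}
where the testing constants are those of $T_\flat$. Let $f$ be bounded with compact support, and put
\[
\Omega_k=\{S(f\sigma)>2^k\},\qquad E_k=\Omega_k\setminus\Omega_{k+1},\qquad k\in\mathbb Z .
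\]
It suffices to estimate $\sum_k2^{kp}|E_k|_\omega$ uniformly in $N$.

\subsection{The Construction}

We carry out the following in each grid $\D^\alpha$, and suppress $\alpha$. Choose $F_0\in\D^\alpha$ containing the support of $f$ and all the $\Omega_k$. Then $F_0$ is deep in no $\Omega_k$. Form the principal cubes $\F$ as in \S\ref{s.cz}. Let $\B_k$ be the family of maximal principal cubes that are deep in $\Omega_k$, and define
\begin{equation}\label{e.fk}
f_k=f-\sum_{B\in\B_k}b_B,\qquad h_k=f_{k+1}-f_{k-1},\qquad\N_k=\B_{k+1}\setminus\B_{k-1}.
\end{equation}
For $y\in F_0$, let $\pi_k(y)$ be the smallest principal cube that contains $y$ and is \emph{not} deep in $\Omega_k$. If a child of $\pi_k(y)$ contains $y$, that child belongs to $\B_k$. Otherwise $y$ lies in no cube of $\B_k$. In both cases
\begin{equation}\label{e.fkg}
f_k(y)=g_{\pi_k(y)}(y).
\end{equation}

\begin{lemma}\label{l.sum}
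We have
\[
\sum_k\|h_k\|_{L^p(\sigma)}^p+\sum_k\sum_{B\in\N_k}A_B^p|B|_\sigma\lesssim\|f\|_{L^p(\sigma)}^p .
\]
\end{lemma}

\begin{proof}
Let $\F_k$ consist of the principal cubes that are deep in $\Omega_{k-1}$ but not in $\Omega_{k+1}$. A cube belongs to $\F_k$ for at most two values of $k$.

If $h_k(y)\ne0$, then by \eqref{e.fkg} the cube $F=\pi_{k+1}(y)$ is strictly smaller than $\pi_{k-1}(y)$. Hence $F\in\F_k$ and $A_{\pi_{k-1}(y)}\le A_F$. By \eqref{e.good}, $|h_k|^p\lesssim\sum_{F\in\F_k}A_F^p\chi_F$ $\sigma$-a.e.

If $B\in\N_k$, then $B$ is a child of a cube in $\F_k$, so each $B$ occurs for at most two values of $k$. Both sums are now controlled by \eqref{e.carleson}.
\end{proof}

\subsection{The Pointwise Estimate}

For a disjoint family $\B\subset\F$, write $\PP_\B=\sum_{B\in\B}A_B|B|_\sigma\mathbf P_B$. Define
\[
G=\sup_{F\in\F}\chi_F\bigl(T_\flat(g_F\sigma)+\PP_{\C(F)}\bigr).
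\]
Replace the supremum by an $\ell^p$ sum. Then \eqref{e.good}, \eqref{e.forward}, \eqref{e.P2} and \eqref{e.carleson} give
\begin{equation}\label{e.G}
\int G^p\,d\omega\lesssim(\mathfrak T+\mathfrak P)^p\sum_{F\in\F}A_F^p|F|_\sigma\lesssim(\mathfrak T+\mathfrak P)^p\|f\|_{L^p(\sigma)}^p .
\end{equation}

\begin{lemma}\label{l.key}
For each $x\in E_k$ there is a grid $\D^\alpha$ in which
\begin{equation}\label{e.key}
2^k\lesssim\M(f\sigma)(x)+G(x)+T_\flat(h_k\sigma)(x)+\PP_{\N_k}(x).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.maxprin} with $\lambda=2^{k-1}$. It provides a grid and a cube $Q\ni x$ that is deep in $\Omega_{k-1}$. A principal cube that meets $Q$ and is not deep in $\Omega_{k-1}$ cannot lie in $Q$, so it contains $Q$. Thus $\pi_{k-1}(y)$ is one and the same cube $F\supset Q$ for all $y\in Q$. By \eqref{e.fk} and \eqref{e.fkg}, $f$ agrees on $Q$ with
\[
h=g_F+h_k+\sum_{B\in\B_{k+1}:\ B\cap Q\ne\emptyset}b_B .
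\]
Each $B$ in this sum is deep in $\Omega_{k+1}$, while $x\notin\Omega_{k+1}$. So \eqref{e.tail} applies to it. Moreover, either $B\in\N_k$ or $B\in\B_{k-1}$. In the second case $B$ is a child of $\pi_{k-1}(y)=F$, where $y\in B\cap Q$. Hence
\[
T_\flat(h\sigma)(x)\lesssim T_\flat(g_F\sigma)(x)+\PP_{\C(F)}(x)+T_\flat(h_k\sigma)(x)+\PP_{\N_k}(x).
\]
The first two terms add up to at most $G(x)$, since $x\in F$. Finally, Lemma~\ref{l.maxprin} gives $2^{k-1}\le C_0\M(f\sigma)(x)+T_\flat(h\sigma)(x)$.
\end{proof}

\subsection{Conclusion of the Proof}

At each point of $E_k$, one of the terms on the right of \eqref{e.key} is at least $c2^k$. Therefore
\[
2^{kp}|E_k|_\omega\lesssim\sum_\alpha\Bigl\{\int_{E_k}\bigl(\M(f\sigma)+G\bigr)^pd\omega+\|T_\flat(h_k\sigma)\|_{L^{p,\infty}(\omega)}^p+\|\PP_{\N_k}\|_{L^{p,\infty}(\omega)}^p\Bigr\}.
\]
Sum over $k$. The sets $E_k$ are disjoint, so the first term is controlled by $\mathfrak M$ and \eqref{e.G}. By Theorem~\ref{t.weak} and \eqref{e.P1}, the other two contribute at most a multiple of
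\[
(\mathfrak M+\mathfrak T_*)^p\sum_k\|h_k\|_{L^p(\sigma)}^p+\mathfrak P^p\sum_k\sum_{B\in\N_k}A_B^p|B|_\sigma .
\]
Lemma~\ref{l.sum} completes the proof of \eqref{e.quant}.

We can now deduce the four assertions. The testing conditions are necessary, by restriction and H\"older's inequality. Their sufficiency for $T_\flat$ is \eqref{e.quant} together with Lemma~\ref{l.P}. The operator $\M$ satisfies both testing conditions with constant $\mathfrak M$, so \eqref{e.compare} transfers the result to $T_\natural$. This proves (1) and (2).

For (3), we use the classical fact that $|Tu|\le T_\flat u+C|u|$ a.e.\ for bounded $u$ with compact support \cite[Chapter I, \S7]{St}. Take $u=f\sigma$ and note that $|u|\le\M u$ a.e.

For (4), Lemma~\ref{l.dom} applied to $K_1$ gives $\mathfrak M<\infty$. Applied to $-K_1(y,x)$ and $(\omega,\sigma,p')$, it gives $\mathfrak M_*<\infty$. Now apply (1) to each operator.

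\section{The proof of Theorem \ref{t.hilbert} on the strongly maximal Hilbert transform}

Here $\delta(s)=s$, so that $\mathbf P_B(x)=|B|/(|B|+\dist(x,B))^2$.

\subsection{The Poisson inequalities}

The Hilbert transform controls its own tails because its kernel is monotone, a property also exploited in \cite{NTV} and \cite{LSU}.

\begin{lemma}\label{l.HP}
If $\sigma$ is doubling, then $\mathfrak P\lesssim\mathfrak M+\mathfrak T+\mathfrak T_*$, where the testing constants are those of $T_\flat$.
\end{lemma}

\begin{proof}
We may assume that the sum $\PP$ is finite. Let $B_-$ and $B_+$ be the second and fourth fifths of $B$, and put
\[
\varphi_B=c_B|B|_\sigma\Bigl(\frac{\chi_{B_+}}{|B_+|_\sigma}-\frac{\chi_{B_-}}{|B_-|_\sigma}\Bigr),\qquad\varphi=\sum_B\varphi_B .
\]
By doubling, $|\varphi_B|\lesssim c_B\chi_B$. For $x\notin B$, $y\in B_+$ and $y'\in B_-$ we have
\[
\frac1{x-y}-\frac1{x-y'}=\frac{y-y'}{(x-y)(x-y')}\ge\frac15\mathbf P_B(x).
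\]
Averaging in $y$ and $y'$ gives $\int\varphi_B(y)(x-y)^{-1}d\sigma(y)\ge\frac15c_B|B|_\sigma\mathbf P_B(x)$. Sum this over the $B$ that do not contain $x$. Their functions $\varphi_B$ vanish near $x$, so the resulting integral is the value of a truncation. At most one $B$ contains $x$, and for it $|B|_\sigma\mathbf P_B(x)\le\M(\chi_B\sigma)(x)$. Thus
\[
\PP\lesssim T_\flat(\varphi\sigma)+\sum_B\chi_B\bigl(T_\flat(\varphi_B\sigma)+c_B\M(\chi_B\sigma)\bigr).
\]
The last sum has $L^p(\omega)$ norm at most $C(\mathfrak T+\mathfrak M)(\sum_Bc_B^p|B|_\sigma)^{1/p}$. For the term $T_\flat(\varphi\sigma)$, Theorem~\ref{t.weak} gives \eqref{e.P1}, and \eqref{e.forward} gives \eqref{e.P2}.
\end{proof}

\subsection{Sufficiency of the testing conditions}

By inner regularity and Fatou's lemma, \eqref{e.Etest} extends to all Borel sets $E\subset Q$. A function $0\le g\le1$ has the form $\sum_{m\ge1}2^{-m}\chi_{E_m}$, so \eqref{e.forward} follows from Minkowski's inequality. Lemma~\ref{l.dom}, applied to $-K$, gives $\mathfrak M<\infty$. By \eqref{e.compare}, $T_\flat$ then satisfies both testing conditions. Now Lemma~\ref{l.HP}, \eqref{e.quant} and \eqref{e.compare} yield \eqref{e.strong}.

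\subsection{Necessity of the conditions}

The testing conditions are clearly necessary. For \eqref{e.tailAp} we use the argument of \cite{SaWh} and \cite{LSU}. If $y<x_Q\le x$, then $(x-y)^{-1}\ge s_Q(x)s_Q(y)/|Q|$. Test \eqref{e.strong} on $f=s_Q^{p'-1}\chi_E$, and let the compact set $E$ increase to $(-\infty,x_Q)$. This gives
\[
\|\chi_{[x_Q,\infty)}s_Q\|_{L^p(\omega)}\|\chi_{(-\infty,x_Q)}s_Q\|_{L^{p'}(\sigma)}\lesssim|Q| .
\]
By doubling, the second factor is comparable to $\|s_Q\|_{L^{p'}(\sigma)}$. Adding the reflected estimate proves \eqref{e.tailAp}, and in particular the $A_p$ condition.

It remains to derive \eqref{e.poisson} from the $A_p$ condition. We may assume there are finitely many $I_r$. As in \cite{LSU}, which covers $p\le2$, we fix $\ell$ and sum by parts. For dyadic $J$ put
\[
m_J=\sum_{r:\ I_r^{(\ell)}=J}|I_r|_\sigma\le|J|_\sigma,\qquad a_J=|J|^{p'-2}m_J .
\]
The $\ell$-th term of the function in \eqref{e.poisson} is $2^{-\ell p'}\sum_Ja_J\chi_J$. The $A_p$ condition gives $a_J^{p-1}|J|_\omega\lesssim|J|^2$. So the subintervals $J'$ of $J$ of length $2^{-i}|J|$ satisfy $\int(\sum a_{J'}\chi_{J'})^{p-1}d\omega\lesssim2^{-i}|J|^2$. Sum over $i\ge0$, using Minkowski's inequality if $p\ge2$ and subadditivity of $t^{p-1}$ if $p<2$. We obtain
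\begin{align*}
\int\Bigl(\sum_Ja_J\chi_J\Bigr)^pd\omega&\le p\sum_Ja_J\int\Bigl(\sum_{J'\subset J}a_{J'}\chi_{J'}\Bigr)^{p-1}d\omega\\
&\lesssim\sum_Ja_J|J|^2=2^{\ell p'}\sum_r|I_r|_\sigma|I_r|^{p'}.
\end{align*}
The $\ell$-th term therefore has $L^p(\omega)$ norm at most $C2^{-\ell}(\sum_r|I_r|_\sigma|I_r|^{p'})^{1/p}$. Summing in $\ell$ proves \eqref{e.poisson}.

\section{Smoothness in the second variable}\label{s.example}

This section justifies Remark~\ref{r.ysmooth} and is not used elsewhere.

\begin{proposition}
For each $1<p<\infty$ there are a kernel $K\ge0$ on $\R$ satisfying \eqref{e.size} and \eqref{e.xsmooth} with $\delta(s)=s$, and a weight $0\le w\le1$, with the following property. For $\sigma=dx$ and $\omega=w\,dx$, the constants $\mathfrak M,\mathfrak M_*,\mathfrak T,\mathfrak T_*$ are finite, but $T_\flat$ does not map $L^p(\sigma)$ to $L^p(\omega)$.
\end{proposition}

\begin{proof}
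Since $w\le1$, both $\mathfrak M$ and $\mathfrak M_*$ are finite. For a large integer $N$, choose scales $1>R_1>r_1>\dots>R_N>r_N>\tau$ with $\log(R_j/r_j)=L_j=N2^{j/p}$. Take all other consecutive ratios sufficiently large in terms of $N$ and $p$. Put
\begin{gather*}
Z_j=r_j\bigl(\mathbb Z+[0,\tfrac1{8N}]\bigr),\qquad Y=[0,1]\cap\tau\bigl(\mathbb Z+[0,\tfrac1N]\bigr),\\
k_j(t)=\frac{\zeta(|t|/r_j)\eta(|t|/R_j)}{|t|},\qquad u_j(x)=\min\Bigl\{1,\frac{\dist(x,\bigcup_{i<j}Z_i)}{R_j}\Bigr\},\quad u_1=1,\\
K(x,y)=\chi_Y(y)\sum_{j=1}^Nu_j(x)k_j(x-y),\qquad w=\chi_{[-1,2]}\sum_{j=1}^N2^{-j}\chi_{Z_j}.
\end{gather*}
The $k_j$ have disjoint supports, and $u_j$ has Lipschitz constant $1/R_j$. So \eqref{e.size} and \eqref{e.xsmooth} hold uniformly in $N$.

Let $v$ be obtained by averaging $|f|\chi_Y$ over the intervals $r_N[m,m+1)$. At $x\in Z_j$ only the terms with $i\le j$ survive, and $\sum_{i\le j}L_i\lesssim L_j$. Hence $T_\flat f(x)\lesssim L_j\inf_{|x'-x|\le r_j}\M v(x')$. Since $Z_j$ fills the fraction $1/(8N)$ of each interval $r_j[m,m+1)$, we get
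\[
|\{T_\flat f>\lambda\}|_\omega\lesssim\frac1N\sum_{j=1}^N2^{-j}|\{CL_j\M v>\lambda\}| .
\]
The $L_j$ increase geometrically, so it follows that
\[
\|T_\flat f\|_{L^{p,\infty}(\omega)}^p\lesssim N^{p-1}\|v\|_p^p,\qquad\|T_\flat f\|_{L^p(\omega)}^p\lesssim N^p\|v\|_p^p .
\]
H\"older's inequality gives $\|v\|_p^p\lesssim N^{1-p}\|f\chi_Y\|_p^p$. Thus the weak-type norm is bounded uniformly in $N$.

Next let $|f|\le\chi_Q$, where we may take $Q\subset[0,1]$. If $|Q|\ge\tau$, then $|Q\cap Y|\lesssim|Q|/N$. If $|Q|<\tau$, then $\|v\|_p^p\le(\tau/r_N)^{p-1}|Q|$. In either case $\|v\|_p^p\lesssim N^{-p}|Q|$, so forward testing also holds uniformly.

Finally take $f=\chi_Y$, so that $\|f\|_p^p\approx1/N$. The set $\{u_j<1\}$ is a union of intervals much longer than $r_j$, of total density at most $\frac14$. Hence $u_j=1$ on a subset of $Z_j\cap[\frac14,\frac34]$ of measure at least $c/N$. There $T_\flat f\gtrsim L_j/N=2^{j/p}$. So $\|T_\flat f\|_{L^p(\omega)}^p\gtrsim1$, and the norm of $T_\flat$ is at least $cN^{1/p}$.

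Translate the $N$-th kernel and weight by $10N$, and sum over all large $N$. The pieces do not interact. So the weak-type inequality, and with it \eqref{e.dual}, persists, as does \eqref{e.forward}, while the strong-type inequality fails.
\end{proof}

\end{document}
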